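\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Minimal complexes for pure braided Thompson's groups]
{Minimal presentations and classifying spaces for pure braided Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the integral homology of the pure braided Thompson's
groups $BF$ and $\widehat{BF}$, and construct classifying spaces
for them with the least possible number of cells in every
dimension. We give explicit presentations of $BF$ with 4
generators and 22 relators, and of $\widehat{BF}$ with 3
generators and 13 relators, and none of these numbers can be
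lowered. We also show that neither group has a finite complete
rewriting system, and we determine the finiteness properties of
all normal subgroups of $BF$.
\end{abstract}

\maketitle

\section{Introduction and definitions}

Thompson's group $F$ consists of the increasing piecewise-linear
homeomorphisms of $[0,1]$ with dyadic breakpoints and slopes in
$2^{\Z}$. We let it act on the right, and we write $g^h=h^{-1}gh$.
Let $D$ be the set of dyadic rationals in $(0,1)$, and put
$p_i=1-2^{-i}$ and $p_\infty=1$. The generator $x_0$ takes
$[0,\frac14]$, $[\frac14,\frac12]$, $[\frac12,1]$ linearly to
$[0,\frac12]$, $[\frac12,\frac34]$, $[\frac34,1]$, and $x_k$ is the
rescaled copy of $x_0$ supported on $[p_k,1]$. The group $F$ is
transitive on the $j$-element subsets $S$ of $D$. The stabilizer
$F_S$ is a product of $j+1$ copies of $F$, one for each interval
into which $S$ cuts $[0,1]$. See Cannon, Floyd and Parry \cite{cfp}
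for these facts. Brown and Geoghegan \cite{bg} constructed a
$K(F,1)$ with one vertex and two cells in each positive dimension,
and showed that $H_n(F;\Z)\cong\Z^2$ for $n\ge1$. So their complex
is as small as possible in every dimension.

The braided version $BV$ of Thompson's group $V$ is due to Brin
\cite{brin} and Dehornoy \cite{dehornoy}. Its elements are
represented by triples $(T_-,g,T_+)$, in which a braid $g$ joins
the leaves of two rooted binary trees. Doubling a strand and adding
a caret at each of its ends does not change the element. The
triples with $g$ pure form the group $BF$. Those with $g$ trivial
form a copy of $F$, where $(T_-,1,T_+)$ carries the subdivision of
$[0,1]$ given by $T_-$ to the one given by $T_+$. Those with $g$
pure and $T_-=T_+$ form a normal subgroup $PBV$, and
$$
BF=PBV\rtimes F.
$$
The group $\widehat{BF}$ consists of the elements of $BF$ whose
last strand takes no part in the braiding.

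Brady, Burillo, Cleary and Stein \cite{bbcs} proved that $BF$ is
finitely presented. Their presentation has 10 generators and 192
relators, and restricts to one of $\widehat{BF}$ with 6 generators
and 98 relators. Bux, Fluch, Marschler, Witzel and Zaremsky
\cite{bfmwz} strengthened this by proving that $BF$ is of type
$F_\infty$, that is, has a classifying space with finitely many
cells in each dimension. Their proof rests on the connectivity of
complexes of arcs and does not determine how many cells are needed.
Zaremsky \cite{zar} showed that $H_1(BF;\Z)\cong\Z^4$ and computed
the Bieri--Neumann--Strebel invariant $\Sigma^1(BF)$. We know of no
earlier computation of $H_n(BF;\Z)$ or $\Sigma^n(BF)$ for any
$n\ge2$.

In this paper we find the exact number of cells needed in every
dimension. Our main result, Theorem \ref{main}, says that
$H_n(BF;\Z)$ is free abelian of rank $r_n$, where
\begin{equation}\label{series}
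\begin{split}
\sum_{n\ge0}r_nt^n&=\sum_{m\ge0}\Bigl(\frac{1+t}{2}\Bigr)^{m+1}
\prod_{k=1}^m(1+kt)\\
&=1+4t+22t^2+192t^3+2274t^4+\cdots,
\end{split}
\end{equation}
and that $BF$ has a classifying space with exactly $r_n$ cells of
dimension $n$, for all $n$ at once. The sum over $m$ converges
coefficient by coefficient.

We start by choosing generators for $PBV$ which are permuted by $F$
and are adapted to Artin's combing of pure braids. From these we
build a classifying space for $PBV$ on which $F$ acts, and deduce
the main theorem. The argument does not use the finiteness results
of \cite{bbcs} or \cite{bfmwz}. We then write down a presentation
of $BF$ with 4 generators and 22 relators, and compute all the
invariants $\Sigma^n(BF)$. The last section treats $\widehat{BF}$.

\section{The group $PBV$}\label{sec:pbv}

For a finite set $S\subset D$, let $P(S)\cong P_{|S|+1}$ be the
pure braid group whose strands are labelled, from left to right, by
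the intervals into which $S$ cuts $[0,1]$. If $S\subset S'$,
replacing each strand by a bundle of parallel strands gives a
homomorphism $P(S)\to P(S')$. It is injective, since deleting the
extra strands is a left inverse. The subdivisions which come from
trees are cofinal among all $S$, so $PBV$ is the directed union of
the groups $P(S)$; compare \cite{bgm}.

Conjugation by $f\in F$ takes $P(S)$ to $P(Sf)$, keeping the braid
and relabelling its strands. This is the multiplication rule for
triples when $S$ is the subdivision of a domain tree for $f$, and
the general case follows by enlarging $S$ to such a subdivision. In
particular $F_S$ centralizes $P(S)$.

We write $\sigma_1,\sigma_2,\ldots$ for the Artin generators of a
braid group.

\begin{defn}
Let $a\in D$ and $b\in D\cup\{1\}$, with $a<b$. The element
$z_{ab}$ of $PBV$ is the braid $\sigma_1^2$ in $P(\{a,b\}\cap D)$,
which winds the strand $[0,a]$ once around the strand $[a,b]$.
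\end{defn}

Thus $z_{ab}^f=z_{af,bf}$ for $f\in F$. For $a\in S$, let $U_a(S)$
be the subgroup of $P(S)$ generated by the $z_{ab}$ with
$b\in S\cup\{1\}$ and $b>a$. It depends only on
$S_{\ge a}=S\cap[a,1)$.

\begin{lem}\label{comb}
If $a=\min S$, then $U_a(S)$ is free on the given generators, and
$P(S)=U_a(S)\rtimes P(S\setminus\{a\})$.
\end{lem}

\begin{proof}
The inclusion of $P(S\setminus\{a\})$ doubles the first strand, so
deleting the first strand is a retraction onto this subgroup. By
Artin's theorem \cite{artin}, the kernel is free on the braids
$$
A_{1k}=\sigma_1^{-1}\cdots\sigma_{k-2}^{-1}\,\sigma_{k-1}^2\,
\sigma_{k-2}\cdots\sigma_1,\qquad 2\le k\le|S|+1.
$$
If $b$ is the right endpoint of the $k$-th interval, then
$$
z_{ab}=\sigma_1\cdots\sigma_{k-2}\,\sigma_{k-1}^2\,
\sigma_{k-2}\cdots\sigma_1=A_{12}A_{13}\cdots A_{1k}.
$$
These products form another free basis of the kernel.
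\end{proof}

So $P(S)$ is an iterated semidirect product of the free groups
$U_a(S)$, $a\in S$, and $U_c(S)$ normalizes $U_a(S)$ when $a<c$.
The advantage of the $z_{ab}$ over the usual generators is that
enlarging $S$ takes each generator to a generator, rather than to a
product. The same is true of the relations below. For related
presentations of $P_n$ in terms of full twists, see Margalit and
McCammond \cite{mm} and Namanya \cite{namanya}.

\begin{prop}\label{pbvpres}
Write $h_{acd}=z_{cd}z_{ac}z_{ad}^{-1}$. The group $PBV$ is
presented by the generators $z_{ab}$ and the following relators,
one for each pair of generators $z_{ab}$, $z_{cd}$ with $a<c$:
\begin{itemize}
\item[(P1)] $z_{ab}z_{cd}=z_{cd}z_{ab}$, if $b\le c$,
\item[(P2)] $z_{ac}^{-1}z_{ab}h_{acd}=h_{acd}z_{ab}z_{ac}^{-1}$, if $c<b<d$,
\item[(P3)] $z_{ab}h_{acd}=h_{acd}z_{ab}$, if $d\le b$.
\end{itemize}
The generators and relators with all indices in $S\cup\{1\}$
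present $P(S)$.
\end{prop}

\begin{proof}
It suffices to treat $P(S)$. For $a<b$ in $S\cup\{0,1\}$, let
$\Delta_{ab}\in P(S)$ be the full twist on the strands lying in
$[a,b]$. Two such twists commute if their intervals are nested or
have disjoint interiors. A full twist on two adjacent bundles is
obtained by twisting each bundle and winding one around the other.
This gives the first of the formulas
\begin{equation}\label{twists}
z_{ab}=\Delta_{0b}\Delta_{0a}^{-1}\Delta_{ab}^{-1},\qquad
h_{acd}=\Delta_{ad}\Delta_{ac}^{-1}\Delta_{cd}^{-1},
\end{equation}
and the second follows by cancellation. Relations (P1) and (P3) are
immediate from \eqref{twists}. We check (P2) in
$P(\{a,c,b,d\}\cap D)$, where $z_{ac}=\sigma_1^2$,
$z_{ab}=\sigma_1\sigma_2^2\sigma_1$ and
$h_{acd}=\sigma_2\sigma_3^2\sigma_2$. The braid relation gives
$$
z_{ac}^{-1}z_{ab}=\sigma_2\sigma_1^2\sigma_2^{-1},\qquad
z_{ab}z_{ac}^{-1}=\sigma_2^{-1}\sigma_1^2\sigma_2,
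$$
so both sides of (P2) equal $\sigma_2\sigma_1^2\sigma_3^2\sigma_2$.

Now put $v=z_{ac}z_{ad}^{-1}$, so that $h_{acd}=z_{cd}v$. Using the
case $b=c$ of (P1) to rewrite (P2), we see that the relations are
together equivalent to
\begin{equation}\label{conj}
z_{ab}z_{cd}=z_{cd}\,w,\qquad\text{where }w=\begin{cases}
z_{ab}&\text{if }b\le c,\\
z_{ac}\,v\,z_{ab}z_{ac}^{-1}v^{-1}&\text{if }c<b<d,\\
v\,z_{ab}\,v^{-1}&\text{if }d\le b.
\end{cases}
\end{equation}
In each case $w$ is a word in the basis of $U_a(S)$. So
\eqref{conj} is the standard set of defining relations for the
iterated semidirect product given by Lemma \ref{comb}.
\end{proof}

\section{A classifying space for $PBV$}\label{sec:Y}

Our cells will be indexed by the following objects.

\begin{defn}
A pattern of length $q$ is a set
$\varphi=\{(a_1,b_1),\ldots,(a_q,b_q)\}$ with $a_1<\cdots<a_q$ in
$D$ and $a_i<b_i\in D\cup\{1\}$. Its support, $\supp\varphi$, is
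the set of all $a_i$ and $b_i$ other than $1$.
\end{defn}

The group $F$ permutes the patterns, and the stabilizer of
$\varphi$ is $F_{\supp\varphi}$. A support has at most $2q$
elements, so there are finitely many orbits of each length $q$. The
$k$-th largest element of $S$ has $k$ possible partners $b$ in
$S\cup\{1\}$, and hence
\begin{equation}\label{count}
\sum_{\supp\varphi\subset S}t^{|\varphi|}=\prod_{k=1}^{|S|}(1+kt).
\end{equation}

We first construct chain complexes. Cohen and Suciu \cite{cs} gave
a free resolution, with the ranks we want, for any iterated
semidirect product of finitely generated free groups. We use a
tensor product version of it, in which the dependence on $S$ is
easy to see.

For $a\in S$, the group $P(S_{\ge a})=U_a(S)\rtimes P(S_{>a})$ acts
on the set $U_a(S)$ by $(ug)\cdot v=ugvg^{-1}$. Pull this action
back along the retraction $P(S)\to P(S_{\ge a})$ given by Lemma
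\ref{comb}. Then an element of $U_c(S)$ acts on $U_a(S)$
\begin{itemize}
\item trivially, if $c<a$,
\item by left multiplication, if $c=a$,
\item by conjugation, if $c>a$.
\end{itemize}
Let $K_a(S)$ be the complex of left $\Z P(S)$-modules with
$\Z U_a(S)$ in degree 0, its augmentation ideal in degree 1, and
the inclusion as differential. We put square brackets around
elements of degree 1. For $S=\{s_1<\cdots<s_m\}$, define
$$
C(S)=K_{s_1}(S)\otimes_\Z\cdots\otimes_\Z K_{s_m}(S),
$$
with the diagonal action, and let $C(\emptyset)=\Z$. For a pattern
$\varphi$ supported in $S$, let $e_\varphi$ be the tensor with
$[z_{ab}-1]$ in position $a$ for each $(a,b)\in\varphi$, and with
$1$ in all other positions.

\begin{lem}\label{resolution}
The complex $C(S)$ is a free resolution of $\Z$ over $\Z P(S)$,
with basis the $e_\varphi$. Its differential has the form
$$
\partial e_\varphi=\sum_{\supp\psi\subset\supp\varphi}
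\lambda_{\varphi,\psi}\,e_\psi,\qquad
\lambda_{\varphi,\psi}\in\Z P(\supp\varphi),
$$
where the coefficients do not depend on $S$, and
$\lambda_{\varphi f,\psi f}=\lambda_{\varphi,\psi}^f$ for $f\in F$.
\end{lem}

\begin{proof}
Each $K_a(S)$ is a complex of free abelian groups whose homology is
$\Z$ in degree 0. By the K\"unneth formula, so is $C(S)$.

We prove freeness by induction on $|S|$. Let $a=\min S$,
$U=U_a(S)$ and $H=P(S\setminus\{a\})$. Then
$C(S)=K_a(S)\otimes C(S\setminus\{a\})$. The group $U$ acts
trivially on the second factor, which has the $ge_\psi$, $g\in H$,
as a basis over $\Z$. Since $g$ acts bijectively on $K_a(S)$,
$$
C(S)=\bigoplus_{\psi}\bigoplus_{g\in H}K_a(S)\otimes ge_\psi
=\bigoplus_\psi\bigoplus_{g\in H}g\bigl(K_a(S)\otimes e_\psi\bigr).
$$
As $U$ is free on the $z_{ab}$, the $\Z U$-module $K_a(S)$ is free
on $1$ and the $[z_{ab}-1]$. Since $P(S)$ is the disjoint union of
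the cosets $gU$, the $e_\varphi$ form a basis.

For $S\subset S'$, define $C(S)\to C(S')$ by using the inclusions
$K_a(S)\subset K_a(S')$ in the old positions and inserting $1$ in
the new ones. This is a chain map taking $e_\varphi$ to
$e_\varphi$. It is $P(S)$-equivariant, because $U_c(S)$ fixes
$1\in K_a(S')$ whenever $a\ne c$. So $\partial e_\varphi$ can be
computed in $C(\supp\varphi)$. Finally, $f\in F$ preserves the
order of the positions, so conjugating every factor by $f$ is an
isomorphism of complexes $C(S)\to C(Sf)$. It takes $ge_\varphi$ to
$g^fe_{\varphi f}$, which gives the last assertion.
\end{proof}

We now realize all of these resolutions inside one space. The
method is the classical one of Eilenberg--Ganea and Wall (see
\cite[VIII.7]{brownbook}), carried out equivariantly.

\begin{thm}\label{Y}
There is a CW complex $Y$ with one $q$-cell for each pattern of
length $q$, such that:
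\begin{itemize}
\item[(1)] $F$ acts on $Y$, permuting the characteristic maps of
the cells as it permutes the patterns.
\item[(2)] The cells supported in $S$ form a subcomplex $Y(S)$,
which is a $K(P(S),1)$.
\item[(3)] $Y$ is a $K(PBV,1)$, and $F$ acts on its fundamental
group by conjugation in $BF$.
\item[(4)] All differentials in the cellular chain complex of $Y$
are zero.
\end{itemize}
\end{thm}

\begin{proof}
All attaching maps will be based at the single vertex, so every
cell has a preferred lift to the universal cover. We construct
skeleta $Y^q$, for $q\ge2$, which satisfy (1) and the following
condition.
\begin{itemize}
\item[$(*)$] For every $S$, the cells supported in $S$ form a
subcomplex $Y^q(S)$ with fundamental group $P(S)$. Sending the
preferred lift of the cell $\varphi$ to $e_\varphi$ identifies the
chain complex of its universal cover with the part of $C(S)$ of
degree at most $q$.
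\end{itemize}

Let $Y^2$ be the presentation complex with generators $z_{ab}$ and
relations \eqref{conj}. The shape of a relation depends only on the
order of its indices, so (1) holds, and $\pi_1Y^2(S)=P(S)$ by
Proposition \ref{pbvpres}. The differentials clearly agree in
degree 1. For a word $w$, let $\delta(w)\in C_1(S)$ be the chain
traced by its lift from the base vertex, so that
$\delta(ww')=\delta(w)+w\delta(w')$. If $w$ is a word in the basis
of $U_a(S)$, then $\delta(w)$ has $[w-1]$ in position $a$ and $1$
elsewhere. Write a relation \eqref{conj} as $yx=xw$, with
$y=z_{ab}$ and $x=z_{cd}$. Displaying only positions $a$ and $c$,
and using $xwx^{-1}=y$, we get
\begin{align*}
\delta(yx)&=[y-1]\otimes1+y\otimes[x-1],\\
\delta(xw)&=1\otimes[x-1]+[y-1]\otimes x.
\end{align*}
The boundary of the lifted 2-cell is the difference
$$
(y-1)\otimes[x-1]-[y-1]\otimes(x-1)
=\partial\bigl([y-1]\otimes[x-1]\bigr).
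$$
So $(*)$ holds for $q=2$.

Suppose that $Y^q$ has been constructed. By $(*)$ and Lemma
\ref{resolution}, the universal cover of $Y^q(S)$ is
$(q-1)$-connected, and the Hurewicz theorem identifies
$\pi_qY^q(S)$ with the group of $q$-cycles of $C(S)$. Choose one
pattern $\varphi$ in each orbit of length $q+1$, and let
$S=\supp\varphi$. Attach the cell $\varphi$ by a based map into
$Y^q(S)$ which represents the cycle $\partial e_\varphi$, and
attach the cell $\varphi f$ by this map followed by $f$. This is
well defined, because the stabilizer $F_S$ of $\varphi$ fixes
$Y^q(S)$ pointwise. The complex $Y^{q+1}$ so obtained satisfies
(1). The preferred lift of the cell $\varphi f$ has boundary
$\sum\lambda_{\varphi,\psi}^fe_{\psi f}=\partial e_{\varphi f}$, so
$(*)$ holds as well.

Let $Y$ be the union of the $Y^q$. The universal cover of $Y(S)$
has chain complex $C(S)$, so it is contractible. This proves (2),
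and (3) follows because $Y$ is the directed union of the $Y(S)$.
By Arnol'd's theorem \cite{arnold}, the Poincar\'e polynomial of
$P_{m+1}$ is $\prod_{k=1}^m(1+kt)$. Comparing with \eqref{count},
the number of $q$-cells of $Y(S)$ equals its $q$-th Betti number
for every $q$. This forces all of its differentials to vanish, and
(4) follows.
\end{proof}

\section{A minimal classifying space for $BF$}\label{sec:main}

Let $M_j(t)=\sum t^{|\varphi|}$, summed over the patterns whose
support is exactly a given $j$-element set. These patterns
represent, once each, the orbits with support of size $j$. By
\eqref{count},
\begin{equation}\label{M}
\prod_{k=1}^m(1+kt)=\sum_{j=0}^m\binom mjM_j(t).
\end{equation}
Thus $M_0=1$, $M_1=t$, $M_2=t+2t^2$, $M_3=5t^2+6t^3$ and
$M_4=3t^2+26t^3+24t^4$. In general $M_j$ has no terms of degree
less than $j/2$.

\begin{thm}\label{main}
Let the numbers $r_n$ be defined by \eqref{series}. Then
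$H_n(BF;\Z)\cong\Z^{r_n}$ for all $n$, and $BF$ has a classifying
space with exactly $r_n$ cells in each dimension $n$. No
classifying space for $BF$ has fewer cells in any dimension.
\end{thm}

\begin{proof}
Let $Z$ be the Brown--Geoghegan complex for $F$, and let $E$ be its
universal cover. The power $Z^{j+1}$ is a $K(F^{j+1},1)$ with free
abelian homology, and both its cells and its Betti numbers are
counted by $\bigl((1+t)/(1-t)\bigr)^{j+1}$.

The space $X=Y\times_FE$ is a bundle over $Z$ with fiber $Y$, and
the vertex of $Y$ gives a section. By Theorem \ref{Y}(3), $X$ is a
classifying space for $PBV\rtimes F=BF$. Filter it by the subspaces
$X_q=Y^q\times_FE$, and let $B^q$ be the $q$-ball. By Theorem
\ref{Y}(1), $X_q$ is obtained from $X_{q-1}$ by attaching
$B^q\times(F_S\backslash E)$ along
$\partial B^q\times(F_S\backslash E)$, once for each orbit of
patterns of length $q$, where $S$ is the support of a
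representative. Working inductively on $q$, we replace each
$F_S\backslash E$ by the homotopy equivalent complex $Z^{|S|+1}$
and make the attaching maps cellular. This does not change the
homotopy type; it is the Rebuilding Lemma of \cite[Section
6.1]{geoghegan}. We obtain a $K(BF,1)$ whose cells are counted by
\begin{equation}\label{cells}
\sum_{j\ge0}M_j(t)\Bigl(\frac{1+t}{1-t}\Bigr)^{j+1}.
\end{equation}

The cellular chain complex of $X$ is $C_*(Y)\otimes_{\Z F}C_*(E)$.
By parts (1) and (4) of Theorem \ref{Y}, $C_*(Y)$ is a direct sum
of permutation modules with zero differential. So the chain complex
of $X$ is a direct sum of shifted copies of the complexes
$C_*(F_S\backslash E)$, and
$$
H_n(BF;\Z)\cong\bigoplus_{\varphi}H_{n-|\varphi|}(F_{\supp\varphi};\Z),
$$
where $\varphi$ runs over orbit representatives. These groups are
free abelian, and their ranks are again counted by \eqref{cells}.
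Since a CW complex has at least as many $n$-cells as its $n$-th
Betti number, our complex is minimal.

It remains to identify \eqref{cells} with \eqref{series}. With
$\theta=(1+t)/2$ we have
$$
\Bigl(\frac{1+t}{1-t}\Bigr)^{j+1}
=\Bigl(\frac{\theta}{1-\theta}\Bigr)^{j+1}
=\sum_{m\ge j}\binom mj\theta^{m+1}.
$$
Substitute this in \eqref{cells}, exchange the sums, and apply
\eqref{M}. The exchange is valid because all terms are nonnegative,
and the coefficient of $t^n$ is finite because only $j\le2n$
contribute to it.
\end{proof}

In contrast with those of $F$, the Betti numbers of $BF$ grow
faster than any exponential. This has an algorithmic consequence.

\begin{cor}\label{rewriting}
We have $r_n\ge1\cdot3\cdot5\cdots(2n-1)$. The group $BF$ has no
finite complete rewriting system, on any generating set.
\end{cor}

\begin{proof}
Each partition of a fixed $2n$-element subset of $D$ into pairs is
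a pattern of length $n$. These patterns lie in distinct orbits,
which gives the bound. Brown \cite{brownrw} associates to a
complete rewriting system for a group a classifying space whose
$n$-cells are certain $n$-tuples of words. Each word is either a
letter or a suffix of the left side of a rule. If the system is
finite, the Betti numbers therefore grow at most exponentially.
\end{proof}

\section{A minimal presentation for $BF$}\label{sec:pres}

In dimension two we can make the construction explicit. There are
two orbits of generators $z_{ab}$, represented by
$\alpha=z_{p_1p_2}$ and $\beta=z_{p_1p_\infty}$. These are the
elements $\alpha_{12}$ and $\beta_{12}$ of \cite{bbcs}. We use the
following abbreviations for words in $x_0$, $x_1$, $\alpha$,
$\beta$:
\begin{gather*}
x_k=x_1^{x_0^{k-1}}\ (k\ge2),\qquad
u_k=x_k^2x_{k+1}^{-1}x_k^{-1},\qquad v_k=x_ku_{k+1}x_k^{-1},\\
\gamma_{ij}=\alpha^{x_1^{j-i-1}x_0^{i-1}}\ (1\le i<j<\infty),\qquad
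\gamma_{i\infty}=\beta^{x_0^{i-1}},\qquad
\eta_j=\gamma_{2j}\gamma_{12}\gamma_{1j}^{-1}.
\end{gather*}
The map $x_k$ fixes $p_i$ for $i\le k$ and sends $p_i$ to $p_{i+1}$
for $i>k$. So in $BF$ we have $\gamma_{ij}=z_{p_ip_j}$ and
$\eta_j=h_{p_1p_2p_j}$, also for $j=\infty$. Composing the maps
shows that $u_k$ and $v_k$ are the rescaled copies of $x_0$ and
$x_1$ on $[p_k,p_{k+1}]$.

\begin{thm}\label{pres}
The group $BF$ is presented by the four generators $x_0$, $x_1$,
$\alpha$, $\beta$ and the following 22 relators:
\begin{itemize}
\item[(A)] $x_2x_1=x_1x_3$ and $x_3x_1=x_1x_4$,
\item[(B1)] $\gamma_{12}\gamma_{ij}=\gamma_{ij}\gamma_{12}$, for
$(i,j)=(2,3),(3,4),(2,\infty),(3,\infty)$,
\item[(B2)] $\gamma_{12}^{-1}\gamma_{13}\eta_j=\eta_j\gamma_{13}\gamma_{12}^{-1}$,
for $j=4,\infty$,
\item[(B3)] $\gamma_{1k}\eta_j=\eta_j\gamma_{1k}$, for
$(j,k)=(3,3),(3,4),(3,\infty),(\infty,\infty)$,
\item[(C1)] $\alpha g=g\alpha$, for $g=u_0,v_0,u_1,v_1,x_2,x_3$,
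\item[(C2)] $\beta g=g\beta$, for $g=u_0,v_0,x_1,x_2$.
\end{itemize}
Every finite presentation of $BF$ has at least 4 generators, and at
least 18 more relators than generators.
\end{thm}

\begin{proof}
Let $G$ be the group so presented. The relators (A) present $F$
\cite{cfp}. The elements $g$ in (C1) generate $F_{\{p_1,p_2\}}$,
and those in (C2) generate $F_{\{p_1\}}$. The relators (B1)--(B3)
are instances of (P1)--(P3). Hence all the relators hold in $BF$,
and we have a homomorphism $G\to BF$.

By (A) there is a homomorphism $F\to G$. Define $\zeta_{ab}\in G$
to be $\alpha^f$ if $(a,b)=(p_1f,p_2f)$, and $\beta^f$ if
$(a,b)=(p_1f,1)$. By (C1) and (C2) this does not depend on the
choice of $f\in F$, and so $\zeta_{ab}^f=\zeta_{af,bf}$ for all
$f$. The indices of a relator in Proposition \ref{pbvpres} are
ordered in one of five ways:
\begin{gather*}
a<b=c<d,\qquad a<b<c<d,\qquad a<c<b<d,\\
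a<c<d=b,\qquad a<c<d<b.
\end{gather*}
The largest index may or may not be 1, so there are ten orbits of
relators under $F$, and (B1)--(B3) contain one from each.
Conjugating by $F$, we see that the $\zeta_{ab}$ satisfy all of
(P1)--(P3). We obtain a homomorphism $PBV\rtimes F\to G$ with
$z_{ab}\mapsto\zeta_{ab}$. It is onto, and following it by
$G\to BF$ gives the identity. Hence $G\cong BF$.

Consider any presentation with $k$ generators and $l$ relators.
Then $k\ge r_1=4$. The second homology of the presentation complex
has rank $l-k+4$ and maps onto $H_2(BF;\Z)\cong\Z^{22}$, so
$l\ge k+18$.
\end{proof}

\section{Normal subgroups of $BF$}

The complex $Y$ also tells us which normal subgroups inherit the
finiteness properties of $BF$. For a group $G$ of type $F_\infty$,
the Bieri--Neumann--Strebel--Renz invariants
$\Sigma^1(G)\supset\Sigma^2(G)\supset\cdots$ are sets of nonzero
characters $G\to\mathbb R$, taken up to positive multiples. Their
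intersection is written $\Sigma^\infty(G)$. We need the following
facts, in which the groups $G$, $G_i$, $H$ and the stabilizers are
of type $F_\infty$. For the definitions and for the first three
facts, see \cite{bgk}.

\begin{itemize}
\item[(S1)] (Bieri--Renz, Renz) A subgroup $N\supset[G,G]$ is of
type $F_n$ if and only if every nonzero character vanishing on $N$
lies in $\Sigma^n(G)$.
\item[(S2)] (Meinert's inequality) A character of $G_1\times G_2$
whose restriction to $G_1$ lies in $\Sigma^\infty(G_1)$ lies in
$\Sigma^\infty(G_1\times G_2)$.
\item[(S3)] (Bieri--Geoghegan--Kochloukova) Let $\chi_0$ and
$\chi_1$ be the logarithms of the slopes at 0 and 1, with suitable
signs. They are the only characters outside $\Sigma^1(F)$, and
$\Sigma^2(F)=\Sigma^\infty(F)$ consists of the
$\mu_0\chi_0+\mu_1\chi_1$ with $\mu_0<0$ or $\mu_1<0$.
\item[(S4)] (Meinert \cite{meinert}) If $\pi\colon G\to H$ is a
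split epimorphism and $\psi\circ\pi\in\Sigma^2(G)$, then
$\psi\in\Sigma^2(H)$.
\item[(S5)] (Meier--Meinert--VanWyk \cite{mmv}; see also
\cite[Theorem 2.3]{bcm}) Let $G$ act on an $(n-1)$-connected CW
complex, permuting the cells, with finitely many orbits in each
dimension. If the restriction of $\chi$ to every cell stabilizer is
nonzero and lies in $\Sigma^\infty$ of that stabilizer, then
$\chi\in\Sigma^n(G)$.
\end{itemize}

Let $\pi\colon BF\to F$ be the projection. The case $n=1$ of the
next theorem is due to Zaremsky \cite{zar}.

\begin{thm}\label{sigma}
For every $n\ge1$, the nonzero characters outside $\Sigma^n(BF)$
are exactly the $\psi\circ\pi$ with $\psi$ nonzero and outside
$\Sigma^n(F)$.
\end{thm}

\begin{proof}
Let $n\ge2$. The group $BF$ acts on the contractible universal
cover $\widetilde Y$ with finitely many orbits of cells in each
dimension, and the cell stabilizers are conjugates of the groups
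$F_S$.

Suppose first that $\chi=\psi\circ\pi$, with
$\psi=\mu_0\chi_0+\mu_1\chi_1$. If $\psi\notin\Sigma^n(F)$, then
$\chi\notin\Sigma^n(BF)$ by (S3) and (S4). Otherwise $\mu_0<0$ or
$\mu_1<0$, and $\psi\in\Sigma^\infty(F)$. For $S\ne\emptyset$, the
character $\psi$ restricts to $\mu_0\chi_0$ on the first factor of
$F_S$ and to $\mu_1\chi_1$ on the last. So it lies in
$\Sigma^\infty(F_S)$ by (S2) and (S3), and $\chi\in\Sigma^n(BF)$ by
(S5).

Now suppose that $\chi$ is nonzero on $PBV$, so that $\chi(\alpha)$
and $\chi(\beta)$ are not both zero. Let $S=\{s_1<\cdots<s_m\}$
with $m\ge1$. By \eqref{twists}, the full twist of $P(S)$ is
$$
\Delta_{01}=z_{s_1s_2}z_{s_2s_3}\cdots z_{s_m1},\qquad\text{so}\qquad
\chi(\Delta_{01})=(m-1)\chi(\alpha)+\chi(\beta).
$$
Choose $L\ge2n$ such that this is nonzero for all $m\ge L$. The
full twist is central and has all linking numbers 1, so it
generates a direct factor $\Z$ of $P(S)$.

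Let $Q$ be the set of all components of the preimages in
$\widetilde Y$ of the complexes $Y(S)$ with $L\le|S|\le L+n$,
ordered by inclusion. Each component is a translate of the
contractible complex $\widetilde Y(S)$. Every simplex of $|Q|$ is a
translate of a chain
$\widetilde Y(S_0)\subset\cdots\subset\widetilde Y(S_k)$, whose
stabilizer is $P(S_0)\times F_{S_k}$. There are finitely many
orbits of simplices, and by (S2), applied to the factor $\Z$, the
character $\chi$ lies in $\Sigma^\infty$ of every stabilizer. By
(S5), we only need to show that $|Q|$ is $(n-1)$-connected.

Let $W$ be the $n$-skeleton of $\widetilde Y$. Let
$R\subset|Q|\times W$ be the subcomplex of cells $\tau\times e$
such that $e$ lies in the smallest member of the chain $\tau$. The
fiber of $R$ over the interior of $\tau$ is the $n$-skeleton of a
contractible complex, so it is $(n-1)$-connected. If $e$ is a lift
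of the cell $\varphi$, the fiber over the interior of $e$ is the
realization of the poset
$$
\{S\supset\supp\varphi\ :\ L\le|S|\le L+n\}.
$$
Since $|\supp\varphi|\le2n\le L$, this is a directed union of
posets formed by $n+1$ consecutive ranks of a finite Boolean
lattice. These are shellable of dimension $n$ \cite{bjorner}, so
this fiber is also $(n-1)$-connected. For either projection, $R$ is
built over the skeleta of the base by attaching products of balls
with fibers. By induction on skeleta, both projections are
$n$-connected maps. As $W$ is $(n-1)$-connected, so are $R$ and
$|Q|$.
\end{proof}

\begin{cor}
Let $n\ge1$. A nontrivial normal subgroup $N$ of $BF$ is of type
$F_n$ if and only if $\pi(N)$ is nontrivial and of type $F_n$.
Every finitely presented normal subgroup of $BF$ is of type
$F_\infty$.
\end{cor}

\begin{proof}
By \cite[Theorem 2.1]{zar}, either $N\supset[BF,BF]$ or
$N\subset PBV$. In the first case both claims follow from (S1),
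(S3) and Theorem \ref{sigma}. In the second case, suppose that $N$
is finitely generated. Then it lies in some $P(S)$, and hence in
$P(Sf)$ for every $f\in F$. Choose $f$ so that $Sf$ lies entirely
to the right of $S$. The retraction $P(S\cup Sf)\to P(Sf)$ kills
$P(S)$, so $N$ is trivial.
\end{proof}

\section{The group $\widehat{BF}$}

Let $\widehat P(S)\cong P_{|S|}$ be the subgroup of $P(S)$ in which
the last strand is unbraided, and let $\widehat P$ be the union of
these groups. Then $\widehat{BF}=\widehat P\rtimes F$.

\begin{thm}
Define the numbers $\hat r_n$ by
\begin{align*}
\sum_{n\ge0}\hat r_nt^n&=\frac{1+t}2\Bigl(1+\sum_{n\ge0}r_nt^n\Bigr)\\
&=1+3t+13t^2+107t^3+1233t^4+\cdots.
\end{align*}
\begin{itemize}
\item[(1)] $H_n(\widehat{BF};\Z)\cong\Z^{\hat r_n}$ for all $n$,
and $\widehat{BF}$ has a classifying space with exactly $\hat r_n$
cells in each dimension $n$.
\item[(2)] $\widehat{BF}$ is presented by $x_0$, $x_1$, $\alpha$
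and the 13 relators of Theorem \ref{pres} which do not involve
$\beta$. No presentation has fewer generators or fewer relators.
\item[(3)] $\widehat{BF}$ has no finite complete rewriting system.
\end{itemize}
\end{thm}

\begin{proof}
The retraction in Lemma \ref{comb} restricts to
$\widehat P(S)\to\widehat P(S\setminus\{a\})$. Its kernel is free
on the $A_{1k}$ with $k\le|S|$, and hence on the $z_{ab}$ with
$b\ne1$. If $b,d\ne1$, the index 1 does not occur in \eqref{conj}.
So Sections \ref{sec:pbv} and \ref{sec:Y} apply to the groups
$\widehat P(S)$ once we discard all generators and patterns
involving the index 1. For $|S|=m$, the count \eqref{count} becomes
$\prod_{k=1}^{m-1}(1+kt)$, which is the Poincar\'e polynomial of
$\widehat P(S)$, as the proof of Theorem \ref{Y}(4) requires. The
proof of Theorem \ref{main} now gives (1), with the series
$$
\sum_{m\ge0}\theta^{m+1}\prod_{k=1}^{m-1}(1+kt)
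=\theta\Bigl(1+\sum_{n\ge0}r_nt^n\Bigr).
$$

In the proof of Theorem \ref{pres}, discarding the index 1 removes
$\beta$, the four relators (C2), and the five relators containing
the subscript $\infty$. This gives the presentation in (2), and the
lower bounds follow as before from $\hat r_1=3$ and $\hat r_2=13$.
Finally $\hat r_n\ge r_n/2$, so (3) follows as in Corollary
\ref{rewriting}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arnold}
V.~I. Arnol'd.
\newblock The cohomology ring of the colored braid group.
\newblock {\em Mat. Zametki}, 5:227--231, 1969.

\bibitem{artin}
E.~Artin.
\newblock Theory of braids.
\newblock {\em Ann. of Math. (2)}, 48:101--126, 1947.

\bibitem{bgk}
R.~Bieri, R.~Geoghegan, and D.~H. Kochloukova.
\newblock The Sigma invariants of Thompson's group $F$.
\newblock {\em Groups Geom. Dyn.}, 4:263--273, 2010.

\bibitem{bjorner}
A.~Bj\"orner.
\newblock Shellable and Cohen--Macaulay partially ordered sets.
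\newblock {\em Trans. Amer. Math. Soc.}, 260:159--183, 1980.

\bibitem{bcm}
R.~Blasco-Garc\'ia, J.~I. Cogolludo-Agust\'in, and C.~Mart\'inez-P\'erez.
\newblock On the Sigma invariants of even Artin groups of FC-type.
\newblock arXiv:2011.07608.

\bibitem{bbcs}
T.~Brady, J.~Burillo, S.~Cleary, and M.~Stein.
\newblock Pure braid subgroups of braided Thompson's groups.
\newblock {\em Publ. Mat.}, 52:57--89, 2008. arXiv:math/0603548.

\bibitem{brin}
M.~G. Brin.
\newblock The algebra of strand splitting. I. A braided version of Thompson's group $V$.
\newblock {\em J. Group Theory}, 10:757--788, 2007.

\bibitem{brownbook}
K.~S. Brown.
\newblock {\em Cohomology of groups}.
\newblock Springer, New York, 1982.

\bibitem{brownrw}
K.~S. Brown.
\newblock The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem.
\newblock In {\em Algorithms and classification in combinatorial group theory}, pages 137--163. Springer, New York, 1992.

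\bibitem{bg}
K.~S. Brown and R.~Geoghegan.
\newblock An infinite-dimensional torsion-free $FP_\infty$ group.
\newblock {\em Invent. Math.}, 77:367--381, 1984.

\bibitem{bgm}
J.~Burillo and J.~Gonz\'alez-Meneses.
\newblock Bi-orderings on pure braided Thompson's groups.
\newblock {\em Q. J. Math.}, 59:1--14, 2008.

\bibitem{bfmwz}
K.-U. Bux, M.~G. Fluch, M.~Marschler, S.~Witzel, and M.~C.~B. Zaremsky.
\newblock The braided Thompson's groups are of type $F_\infty$.
\newblock {\em J. Reine Angew. Math.}, 718:59--101, 2016. Erratum, 2021.

\bibitem{cfp}
J.~W. Cannon, W.~J. Floyd, and W.~R. Parry.
\newblock Introductory notes on Richard Thompson's groups.
\newblock {\em Enseign. Math. (2)}, 42:215--256, 1996.

\bibitem{cs}
D.~C. Cohen and A.~I. Suciu.
\newblock Homology of iterated semidirect products of free groups.
\newblock {\em J. Pure Appl. Algebra}, 126:87--120, 1998.

\bibitem{dehornoy}
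P.~Dehornoy.
\newblock The group of parenthesized braids.
\newblock {\em Adv. Math.}, 205:354--409, 2006.

\bibitem{geoghegan}
R.~Geoghegan.
\newblock {\em Topological methods in group theory}.
\newblock Springer, New York, 2008.

\bibitem{mm}
D.~Margalit and J.~McCammond.
\newblock Geometric presentations for the pure braid group.
\newblock {\em J. Knot Theory Ramifications}, 18:1--20, 2009.

\bibitem{mmv}
J.~Meier, H.~Meinert, and L.~VanWyk.
\newblock Higher generation subgroup sets and the $\Sigma$-invariants of graph groups.
\newblock {\em Comment. Math. Helv.}, 73:22--44, 1998.

\bibitem{meinert}
H.~Meinert.
\newblock Actions on 2-complexes and the homotopical invariant $\Sigma^2$ of a group.
\newblock {\em J. Pure Appl. Algebra}, 119:297--317, 1997.

\bibitem{namanya}
C.~Namanya.
\newblock Pure braid group presentations via longest elements.
\newblock arXiv:2208.02120.

\bibitem{zar}
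M.~C.~B. Zaremsky.
\newblock On normal subgroups of the braided Thompson groups.
\newblock {\em Groups Geom. Dyn.}, 12:65--92, 2018.

\end{thebibliography}

\end{document}
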